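\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmmain}{Theorem $\mathbf{1'}$}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Gradient sampling at the parameter count]{Stable gradient sampling
  on spheres and balls at the parameter count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The number of gradient samples needed to determine a polynomial stably
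  is found to leading order. Let $D$ be the dimension of the polynomials
  of degree at most $t$ on $\Sd$, modulo constants. At least $D/d$
  samples are necessary. It is shown that, for $t\ge t_0(\veps)$, a
  two-sided Marcinkiewicz--Zygmund inequality for the gradient holds with
  $(1+\veps)D/d$ nodes. The constants and $t_0$ depend on $\veps$ only,
  and not on the dimension. The same is proved on the ball. In
  particular, the linearized spherical design equations are uniformly
  solvable at suitable configurations with the conjectured number of
  points.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the number of points at which the gradient
of a polynomial has to be evaluated in order to recover the polynomial in
a stable way. In dimension $d$ one evaluation returns $d$ numbers. A space
of dimension $D$ therefore needs at least $D/d$ points, and we call this
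number the parameter count. The problem is whether it can be approached
with a condition number that stays bounded as the degree and the
dimension grow. We show that it can, on spheres and on balls.

The problem arises in two places. In gradient-enhanced approximation
\cite{PHD,AS}, gradients are sampled in the hope of saving sample points.
The bounds of Adcock and Sui \cite{AS} give a stronger error norm, but
with the same order of sample points as for function values. In the
theory of spherical $t$-designs, gradient sampling is the adjoint of the
linearized design equations, and the parameter count is the conjectured
size of a design. It is $t^2/2$ to leading order on $\mathbb{S}^2$
\cite{HS}; see \cite{Wom} for higher dimensions. Gradient sampling
inequalities, in $L^1$, are a main ingredient of the existence theorem of
Bondarenko, Radchenko and Viazovska \cite{BRV}, where $C_dt^d$ points are
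used. On $\mathbb{S}^2$, Xu and Xu \cite{XX} have recently proved such an
inequality, and the existence of designs, with $ct^2$ points for every
$c>4/(\pi\sqrt3)\approx0.735$. They also announce the value
$\sqrt{15}/(2\pi)\approx0.616$.

For function values the count is known to be attainable up to a factor
$1+\veps$, through Fekete points \cite{MO} or through the barrier method
of Batson, Spielman and Srivastava \cite{BSS,BSU}. The version of that
method for matrices of higher rank \cite{CHS} applies to gradients, but it
gives $O(D)$ points and so loses the factor $d$. Independent random points
give $O((D/d)\log D)$ by the matrix Chernoff inequality \cite{Tropp}. The
theorem of Alexander and Hirschowitz \cite{AH} says that first order jets
at generic points impose independent conditions, with a short list of
exceptions, but it says nothing about conditioning. We are not aware of a
stable result at the parameter count in any dimension $d\ge2$.

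Our nodes are selected one at a time. We use the barriers of \cite{BSS},
with a higher power of the resolvent as in \cite{ALO,LS}, and a
leading-monomial argument of the kind used for secant varieties
\cite{Dra}. The main new ingredient is an estimate, uniform in $d$ and $t$,
which shows that the $d$ components of a gradient sample carry comparable
amounts of new information. It calls for a second term in the barrier
potential. We stress that only the linear problem is settled here. Our
nodes are not designs, and the conjecture of Hardin and Sloane is not
proved.

We write $A\lesssim B$ when $A\le CB$ with an absolute constant $C$. For
matrices and operators, $\norm{\cdot}$ is the operator norm and
$\abs{\cdot}$ is the Hilbert--Schmidt norm. Inequalities between symmetric
operators are meant in the sense of quadratic forms, and $X_+$ is the
positive part of $X$. The letter $\sigma$ denotes the uniform probability
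measure on $\Sd\subset\RR^{d+1}$, with $d\ge2$. Integrals are taken with
respect to $\sigma$ unless another measure is shown. The spherical
gradient is $\nabla$, and $P_x=I-xx^{\TT}$.

The spherical harmonics of degree $l$ form a space of dimension $D_l$,
which is nondecreasing in $l$. On this space $-\Delta$ has the eigenvalue
$\lambda_l=l(l+d-1)$. We denote by $Y_{lm}$ a real orthonormal basis, and
by $p_l$ the Gegenbauer polynomial with $p_l(1)=1$, so that
$\sum_mY_{lm}(x)Y_{lm}(y)=D_lp_l(x\cdot y)$. A function of $s\in[-1,1]$ is
integrated by putting $s=x\cdot y$ and integrating in $y$. These facts can
be found in \cite{AtH}.

\section{The gradient sampling problem}

Let $H$ be the space of real polynomials of degree at most $t$ on $\Sd$
with mean zero, with the inner product
$\langle f,g\rangle=\int\nabla f\cdot\nabla g$. Put
\[
  D=\dim H=\sum_{l=1}^tD_l,\qquad n=\frac Dd,\qquad \tau(G)=\frac{\tr G}{D}.
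\]
For $x\in\Sd$ define $U_x:\RR^{d+1}\to H$ and $\Pi_x:H\to H$ by
\[
  U_x^*f=n^{-1/2}\nabla f(x),\qquad \Pi_x=U_xU_x^*.
\]
Then
\begin{equation}\label{eq:frame}
  n\int\Pi_x=I,\qquad U_x^*U_x=P_x.
\end{equation}
The first identity is the definition of the inner product. For the second,
the matrix $U_x^*U_x$ annihilates $x$ and commutes with the stabilizer of
$x$ in $O(d+1)$. Its trace does not depend on $x$, and equals $d$ by the
first identity. Thus $\Pi_x$ is an orthogonal projection of rank $d$.

Nodes $x_i$ with weights $w_i>0$ define the operator
\begin{equation}\label{eq:R}
  R=\sum_iw_i\Pi_{x_i},\qquad
  \langle f,Rf\rangle=\frac1n\sum_iw_i\abs{\nabla f(x_i)}^2 .
\end{equation}
We want $R$ to be bounded above and below with hardly more than $n$ nodes.
A restriction on the degree is needed. If $t=2$ and there are at most $d$
nodes, choose $e\neq0$ orthogonal to all of them. The gradient of
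$(e\cdot x)^2$ then vanishes at every node, although $n$ is only about
$d/2$.

For a symmetric operator $G$ on $H$, and a field $S$ of symmetric
$(d+1)\times(d+1)$ matrices, let
\[
  L_G(x)=U_x^*GU_x,\qquad \Gamma_G=\int L_G(x),\qquad
  T_S=n\int U_xS(x)U_x^* .
\]
These three maps preserve positivity, and
\begin{equation}\label{eq:dual}
  \tr(GT_S)=n\int\tr(L_GS),\qquad \tr\Gamma_G=d\,\tau(G),\qquad
  \Gamma_I=\frac d{d+1}I,\qquad T_I=I .
\end{equation}
Constant matrices are regarded as constant fields. The operator $T_S$
depends only on $P_xSP_x$, and we call $S$ tangential if $S=P_xSP_x$.

Below, $G$ will be a resolvent of $R$. The matrix $L_G(x)$ then measures
what a new sample at $x$ would add. Its tangential eigenvalues have
average $\tau(G)$, and we need to know that they are not too unequal.

\section{Isotropy analysis}

\subsection{Kernel estimates}

We use the abbreviation
\[
  \kappa=\frac{1+\log t}{t}+\frac1{\sqrt d},
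\]
which is small when both $t$ and $d$ are large.

\begin{lemma}\label{lem:geg}
  If $d\ge4$ and $l\ge3$, then $\abs{(1-s^2)p_l'(s)}\le 8s^2+16/d$ on
  $[-1,1]$.
\end{lemma}

\begin{proof}
  Let $u$ be a random variable on $[-1,1]$ with density proportional to
  $(1-u^2)^{(d-3)/2}$, so that $\EE u^2=1/d$. Laplace's formula reads
  $p_l(s)=\EE\zeta^l$, where $\zeta=s+iu\sqrt{1-s^2}$. Differentiation
  gives
  \[
    (1-s^2)p_l'(s)=l(1-s^2)\,\EE\zeta^{l-1}-s\,\EE\bigl[u\,\partial_u\zeta^l\bigr].
  \]
  Put $\chi=(d-3)u^2/(1-u^2)$. Integration by parts shows that
  $\EE[u\phi'(u)]=\EE[(\chi-1)\phi(u)]$ for polynomials $\phi$. In
  particular $\EE\chi=1$ and $\EE[u^2\chi]=3/d$. Since $\abs\zeta\le1$, the
  second term above is at most $\EE[\abs\zeta^2(1+\chi)]$ in modulus.

  For the first term, put $y=1-\abs\zeta^2=(1-s^2)(1-u^2)$. We have
  $ly(1-y)^{(l-3)/2}\le3$ and $(1-u^2)^{-1}\le1+\chi$. Hence the first term
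  is at most $3\,\EE[\abs\zeta^2(1+\chi)]$ in modulus. Finally
  $\abs\zeta^2\le s^2+u^2$, and so
  $\EE[\abs\zeta^2(1+\chi)]\le2s^2+4/d$.
\end{proof}

\begin{prop}\label{prop:HS}
  Let $d\ge4$, let $S$ be a square integrable tangential field, and put
  $\mathcal N=\int\bigl(\abs S^2+(\tr S)^2\bigr)$. Then
  \begin{equation}\label{eq:HS1}
    \abs{T_S}^2\lesssim\kappa n\,\mathcal N .
  \end{equation}
  If moreover $S(-x)=S(x)$, then
  \begin{equation}\label{eq:HS2}
    \abs{T_S}^2\lesssim n\Bigl\lvert\int S\Bigr\rvert^2+\frac nd\,\mathcal N .
  \end{equation}
\end{prop}

\begin{proof}
  The reproducing kernel of $H$ is $k(x\cdot y)$, where
  $k=\sum_{l=1}^tD_l\lambda_l^{-1}p_l$. Differentiating it in $x$ and in
  $y$, with $s=x\cdot y$, we get
  \[
    K(x,y):=nU_x^*U_y=k'(s)P_xP_y+k''(s)(P_xy)(P_yx)^{\TT}.
  \]
  Put $a=k'$ and $b=(1-s^2)k''$. We first show that
  \begin{equation}\label{eq:ab}
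    \int a^2\lesssim\frac Dd,\qquad \int b^2\lesssim D,\qquad
    \int s^2a^2\lesssim\frac D{d^2}.
  \end{equation}
  By \eqref{eq:frame}, $\int\abs{K(x,y)}^2\ud\sigma(y)=n\tr\Pi_x=D$. On the
  orthogonal complement of $x$ and $y$, the matrix $K$ is multiplication by
  $a$. Hence $(d-1)a^2\le\abs K^2$, which gives the first bound. The second
  follows from $\abs b\le\abs K+\sqrt d\,\abs a$. For the third, observe that
  $d\,sa-b=-\Delta k=\sum_{l=1}^tD_lp_l$, and that the last function has
  squared $L^2$ norm $D$.

  Next, $\abs{T_S}^2=\iint\tr\bigl(S(x)K(x,y)S(y)K(x,y)^{\TT}\bigr)$.
  Let $V_j$ be the columns of $S$, which are tangent vector fields.
  Expanding the product gives $\abs{T_S}^2=I_1+I_2$, where
  \begin{align*}
    I_1&=\sum_j\iint\Bigl(k'^2\,V_j(x)\cdot V_j(y)
      +2k'k''\,(V_j(x)\cdot y)(V_j(y)\cdot x)\Bigr),\\
    I_2&=\iint k''^2\,(y\cdot S(x)y)(x\cdot S(y)x).
  \end{align*}
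  Given $x$ and $s$, the vector $\xi=P_xy/\sqrt{1-s^2}$ is uniform on the
  unit sphere of $x^\perp$. The mean of $(\xi\cdot S\xi)^2$ over that sphere
  is $((\tr S)^2+2\abs S^2)/(d(d+2))$. By the Cauchy--Schwarz inequality and
  the symmetry between $x$ and $y$,
  \[
    \abs{I_2}\le\iint b^2\,(\xi\cdot S(x)\xi)^2\lesssim\frac D{d^2}\,\mathcal N
    =\frac nd\,\mathcal N .
  \]

  Let $h$ be a polynomial with $h'=a^2$. The integrand of $I_1$ is the
  derivative of $h(x\cdot y)$ along $V_j(x)$ in $x$ and along $V_j(y)$ in
  $y$. Expanding $h$ in spherical harmonics, we find
  \[
    I_1=\sum_{l\ge1}\mu_le_l,\qquad
    e_l=\frac1{\lambda_l}\sum_{j,m}\Bigl(\int V_j\cdot\nabla Y_{lm}\Bigr)^2,
    \qquad \mu_l=\lambda_l\int hp_l=\int a^2(1-s^2)p_l' .
  \]
  The fields $\lambda_l^{-1/2}\nabla Y_{lm}$ are orthonormal, so
  $\sum_le_l\le\mathcal N$. By Chebyshev's sum inequality,
  \[
    \mu_1=\int\abs{\nabla k}^2=\sum_{l=1}^t\frac{D_l}{\lambda_l}
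    \le\frac1d\sum_{l=1}^t\frac{D_l}l\le n\,\frac{1+\log t}t\le n .
  \]
  Since $p_2'=2(d+1)s/d$, \eqref{eq:ab} gives
  $\abs{\mu_2}\lesssim\int\abs sa^2\lesssim n/\sqrt d$. For $l\ge3$,
  Lemma~\ref{lem:geg} and \eqref{eq:ab} give $\abs{\mu_l}\lesssim n/d$. This
  proves \eqref{eq:HS1}.

  If $S$ is even, then $e_l=0$ for even $l$. Taking
  $Y_{1m}=\sqrt{d+1}\,x_m$, we also see that
  $e_1=\frac{d+1}d\abs{\int S}^2$. This proves \eqref{eq:HS2}.
\end{proof}

\subsection{The largest eigenvalue}

The following estimate is the source of the factor $d$.

\begin{prop}\label{prop:iso}
  There is an absolute constant $C_0$ such that, for all $d\ge2$ and
  $t\ge1$, every $G\ge0$ and every orthogonal projection $F$ of $\RR^{d+1}$,
  \[
    \int\norm{FL_G(x)F}\le2\norm{F\Gamma_GF}+C_0\,\tau(G^2)^{1/2}.
  \]
\end{prop}

\begin{proof}
  If $d\le3$, the left side is at most $\int\tr L_G=d\tau(G)\le
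  3\tau(G^2)^{1/2}$. Let $d\ge4$ and $F\ne0$. Choose a measurable even
  field $v$ of unit vectors in the range of $F$, such that $v(x)$ maximizes
  $v\cdot(L_G(x)+L_G(-x))v$. Put
  \[
    B=\int vv^{\TT},\qquad Z=vv^{\TT}-B,\qquad S=P_xZP_x .
  \]
  Then $B=FBF\ge0$ and $\tr B=1$. By \eqref{eq:dual},
  \[
    \int\norm{FL_GF}\le2\int v\cdot L_Gv
    =2\tr(\Gamma_GB)+\frac2n\tr(GT_S),
  \]
  and $\tr(\Gamma_GB)\le\norm{F\Gamma_GF}$.

  The field $S$ is even, with $\abs S\le2$ and $\abs{\tr S}\le2$. We have
  $\int Z=0$, and $S-Z$ is a sum of three terms of the form $xg^{\TT}$ or
  $gx^{\TT}$, with vector fields $\abs g\le2$. Bessel's inequality gives
  $\abs{\int xg^{\TT}}^2\le4/(d+1)$. Thus $\abs{\int S}^2\lesssim1/d$, and
  \eqref{eq:HS2} yields $\abs{T_S}\lesssim\sqrt D/d$. Therefore
  $\tr(GT_S)\le\abs G\abs{T_S}\lesssim n\,\tau(G^2)^{1/2}$.
\end{proof}

\begin{remark}
  The first term on the right cannot be omitted. For $t=1$, $F=I$ and $G$ a
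  projection of rank one, the left side is $d/(d+1)$, whereas
  $\tau(G^2)=1/(d+1)$.
\end{remark}

\begin{lemma}\label{lem:TE}
  If $d\ge4$ and $E$ is an orthogonal projection of $\RR^{d+1}$, then
  $\norm{\Gamma_{T_E}}\lesssim d^{-1}\rank E+\kappa$.
\end{lemma}

\begin{proof}
  The map $B\mapsto\Gamma_{T_B}$ on symmetric matrices is self-adjoint and
  commutes with conjugation by $O(d+1)$. It sends $I$ to $\frac d{d+1}I$. By
  irreducibility it acts on traceless matrices as a scalar $\mu$. For
  traceless $B$ we have $\mu\abs B^2=\abs{T_B}^2/n$ by \eqref{eq:dual}.
  Applying \eqref{eq:HS1} to $P_xBP_x$ gives $0\le\mu\lesssim\kappa$. It
  remains to split $E$ into a multiple of $I$ and a traceless matrix.
\end{proof}

\subsection{The small eigenvalues}

\begin{prop}\label{prop:good}
  For every $\theta\in(0,1)$ there are $c_\theta\in(0,1)$ and $t_\theta$
  with the following property. Let $d\ge2$, $t\ge t_\theta$, $0\le G\le I$
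  and $\tau(G)\ge\theta$. Then, on a set of measure at least $c_\theta$, the
  matrix $L_G(x)$ has at least $(1-\theta)d$ eigenvalues not less than
  $c_\theta$.
\end{prop}

\begin{proof}
  Suppose first that $d\ge4$ and that $\kappa$ is small in terms of
  $\theta$. Put $\ell(x)=d^{-1}\tr L_G(x)$ and $S=L_G-\ell P_x$. By
  \eqref{eq:dual} and \eqref{eq:HS1},
  \[
    n\int\abs S^2=\tr(GT_S)\lesssim\Bigl(D\kappa n\int\abs S^2\Bigr)^{1/2},
    \qquad\text{so that}\quad\int\abs S^2\lesssim\kappa d .
  \]
  Since $0\le\ell\le1$ and $\int\ell\ge\theta$, we have $\ell\ge\theta/2$ on
  a set of measure at least $\theta/2$. For small $\kappa$, the inequality
  $\abs S^2\le\theta^3d/16$ fails on a set of measure at most $\theta/4$. At
  a point where both inequalities hold, at most $\theta d$ tangential
  eigenvalues of $L_G$ are below $\theta/4$. This settles all large $d$ and
  $t$.

  Finitely many dimensions remain, so from now on $d$ is fixed. Let $W$ be
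  the spectral subspace of $G$ for $[\theta/2,1]$, and let $\Pi_W$ be the
  projection onto it. Then $G\ge\frac\theta2\Pi_W$ and
  $\dim W\ge\theta D/2$. The function $\phi(x)=d^{-1}\tr(\Pi_W\Pi_x)$ takes
  values in $[0,1]$ and has mean at least $\theta/2$.

  Let $A$ be a large number, chosen below in terms of $d$ and $\theta$. Let
  $\mathcal B_y$ be the cap with centre $y$ and radius $A/t$. We call $y$
  rich if the mean of $\phi$ over $\mathcal B_y$ is at least $\theta/4$. The
  rich points have measure at least $\theta/4$. By Fubini's theorem, it is
  enough to find $c>0$ such that, for all large $t$ and all rich $y$,
  \begin{equation}\label{eq:local}
    \sigma\{x\in\mathcal B_y: L_{\Pi_W}(x)\ge cP_x\}\ge c\,\sigma(\mathcal B_y).
  \end{equation}

  \emph{Rescaling.} Identify $y^\perp$ with $\RR^d$. To $f\in H$ we associate
  \[
    g(z)=tn^{-1/2}\bigl(f(\exp_y(z/t))-f(y)\bigr),\qquad z\in\RR^d .
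  \]
  Let $f$ be a unit vector of $H$, so that $\abs{\nabla f}\le\sqrt n$ by
  \eqref{eq:frame}. On a great circle, $f$ is a trigonometric polynomial of
  degree at most $t$. By Bernstein's inequality, all derivatives of $g$ of
  positive order along a line through $0$ are bounded by $1$. Hence $g$ is
  the sum of its homogeneous Taylor terms $g_j$, $j\ge1$, and
  \begin{equation}\label{eq:taylor}
    \abs{g_j(z)}\le\frac{\abs z^j}{j!},\qquad
    \abs{\nabla g_j(z)}\le\frac{2\abs z^{j-1}}{(j-1)!}.
  \end{equation}
  The second bound follows from the first by Euler's identity and
  Bernstein's inequality on circles centred at $0$.

  Put $m=\lceil5A\rceil$ and $r=(m+1)^{d-1}+1$. Let $Jf$ be the vector of
  coefficients of $g_1+\dots+g_m$. For $t\ge A$, $\abs z\le A$ and
  $x=\exp_y(z/t)$, we obtain
  \[
    \abs{U_x^*f}\le2\abs{\nabla g(z)}\le C(A,d)\abs{Jf}+4\sum_{j\ge m}\frac{A^j}{j!}.
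  \]
  The last sum tends to zero as $A\to\infty$. Also
  $v:=D\sigma(\mathcal B_y)\to c(d)A^d$ as $t\to\infty$, with $c(d)>0$. We can
  therefore fix $A$, and then $s_0>0$, such that the following holds for all
  large $t$. First, $\theta v/8\ge r$. Second, $\abs{U_x^*f}^2\le\theta/8$ on
  $\mathcal B_y$ for every unit vector $f$ with $\abs{Jf}\le s_0$.

  \emph{Many independent jets.} Let $T=n\int_{\mathcal B_y}\Pi_x$, so that
  $0\le T\le I$. Let $W_0\subset W$ be the spectral subspace of
  $(J|_W)^*J|_W$ for $[0,s_0^2]$. For rich $y$ we have
  $\tr(\Pi_WT)\ge\theta v/4$, whereas $\tr(\Pi_{W_0}T)\le\theta v/8$. Thus
  $W_0$ has codimension at least $\theta v/8\ge r$ in $W$. Consequently there
  are orthonormal $f^1,\dots,f^r\in W$ with $\abs{Jf}\ge s_0$ on the unit
  sphere of their span.

  \emph{Passage to the limit.} If no $c$ works in \eqref{eq:local}, there is a
  sequence of counterexamples with $t\to\infty$ and $c\to0$. By
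  \eqref{eq:taylor}, along a subsequence the rescaled functions converge in
  $C^1_{\mathrm{loc}}$ to functions $g^1,\dots,g^r$, and their Taylor
  coefficients converge too. The limits satisfy \eqref{eq:taylor}, and
  their Taylor polynomials of degree $m$ are linearly independent.

  Order the monomials by degree, and lexicographically within each degree.
  The least monomials of the nonzero elements of the span of the $g^i$ have
  $r$ distinct exponents. All of them lie in $\{0,\dots,m\}^d$. A proper
  linear subspace of $\RR^d$ contains at most $(m+1)^{d-1}$ points of this
  set. So the span contains $h^1,\dots,h^d$ whose least exponents
  $\alpha^1,\dots,\alpha^d$ are linearly independent. In the power series
  $\det(z_j\partial_jh^i)$, the coefficient of $z^{\alpha^1+\dots+\alpha^d}$
  is a nonzero multiple of $\det(\alpha^i_j)$.

  It follows that $\sum_i\nabla g^i(\nabla g^i)^{\TT}$ is positive definite
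  on some closed ball inside $\{\abs z<A\}$. The same holds before the limit,
  with a uniform lower bound. Now
  $L_{\Pi_W}(x)\ge\sum_i(U_x^*f^i)(U_x^*f^i)^{\TT}$, and the differential of
  $\exp_y$ is close to an isometry on $\abs z\le A/t$. So \eqref{eq:local}
  holds along the subsequence with a fixed $c>0$, which is a contradiction.
\end{proof}

\section{Main results}

Our first result says that the parameter count is attained on the sphere,
uniformly in the dimension.

\begin{theorem}\label{thm:main}
  For every $\veps\in(0,1)$ there are $t_0$ and $c>0$, depending only on
  $\veps$, with the following property. For all $d\ge2$ and $t\ge t_0$ there
  are distinct points $x_1,\dots,x_N\in\Sd$ and weights $0<w_i\le1$ such that
  \[
    N\le(1+\veps)\frac Dd
  \]
  and, for every polynomial $f$ of degree at most $t$,
  \begin{equation}\label{eq:MZ}
    c\int\abs{\nabla f}^2\le\frac1N\sum_{i=1}^Nw_i\abs{\nabla f(x_i)}^2
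    \le C\int\abs{\nabla f}^2 .
  \end{equation}
  Here $C$ is an absolute constant.
\end{theorem}

The lower bound is impossible for $N<D/d$, so the constant $1$ in
$1+\veps$ is optimal. Since $w_i\le1$, the lower bound also holds with equal
weights.

A spherical design is a zero of the map that sends $(x_1,\dots,x_N)$ to
the functional $f\mapsto\sum_if(x_i)$ on $H$. The derivative of this map,
composed with its adjoint, is $n\sum_i\Pi_{x_i}$. So at the nodes of
Theorem~\ref{thm:main} the derivative, divided by $\sqrt N$, has a right
inverse of norm at most $c^{-1/2}$. On $\mathbb{S}^2$ this happens with
$(\frac12+\veps)t^2$ points.

The theorem also gives a recovery bound. Let $u\in C^1(\Sd)$, and let
$\hat f\in H$ minimize $\sum_iw_i\abs{\nabla u(x_i)-\nabla f(x_i)}^2$. Apply
\eqref{eq:MZ} to $\hat f-f$, and use that least squares is an orthogonal
projection. This gives
\[
  \norm{\nabla(u-\hat f)}_{L^2}\le(1+c^{-1/2})
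  \inf_{f\in H}\norm{\nabla(u-f)}_{L^\infty}.
\]

The second result concerns all polynomials of a given total degree in $d$
variables. Let $\nu$ be the probability measure on the unit ball of $\RR^d$
with density proportional to $(1-\abs z^2)^{-1/2}$. With the Euclidean
gradient, put
\[
  \mathcal E(p)(z)=\abs{\nabla p(z)}^2-(z\cdot\nabla p(z))^2 .
\]

\begin{theorem}\label{thm:ball}
  For every $\veps\in(0,1)$ there are $t_0$ and $c>0$, depending only on
  $\veps$, with the following property. For all $d\ge2$ and $t\ge t_0$ there
  are $N\le(1+\veps)d^{-1}\binom{d+t}d$ points $z_i$ in the closed unit ball,
  and weights $0<w_i\le1$, such that
  \[
    c\int\mathcal E(p)\ud\nu\le\frac1N\sum_{i=1}^Nw_i\,\mathcal E(p)(z_i)
    \le C\int\mathcal E(p)\ud\nu
  \]
  for every polynomial $p$ on $\RR^d$ of degree at most $t$. Here $C$ is an
  absolute constant.
\end{theorem}

\section{Barrier analysis}\label{sec:barrier}

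\subsection{The potential}

We have $D\ge\binom{d+t}t-1$. For $t\ge7$ this gives
$D/d^6\ge\max(d/5040-1,\,t/d^6)$. Hence
\begin{equation}\label{eq:large}
  D/d^6\to\infty\quad\text{as }t\to\infty,\text{ uniformly in }d\ge2 .
\end{equation}
From now on we assume that $\sqrt D\ge100d^3$. For $\alpha>0$ and $G\ge0$,
define
\[
  \Psi_\alpha(G)=\tau(G^2)+\abs{(\Gamma_G-\alpha)_+}^2 .
\]
Put $C_1=6+2C_0$. By Proposition~\ref{prop:iso}, the bound
$\Psi_\alpha(G)\le4\alpha^2$ implies
\begin{equation}\label{eq:conseq}
  \norm G\le2\alpha\sqrt D,\qquad\tau(G)\le2\alpha,\qquad
  \int\norm{L_G}\le C_1\alpha .
\end{equation}
The number $\abs{X_+}$ is the distance from $X$ to the cone of negative
semidefinite matrices. Therefore
\begin{equation}\label{eq:plus}
  \abs{(X+\Delta)_+}^2\le\abs{X_++\Delta}^2
  =\abs{X_+}^2+2\tr(X_+\Delta)+\abs\Delta^2 .
\end{equation}
The next lemma controls the sum of the quadratic terms.

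\begin{lemma}\label{lem:quad}
  Let $k\le3n$ and $G_0,\dots,G_k\ge0$. Suppose that, with a sign that does
  not depend on $j$, we have $G_{j+1}-G_j=\pm(X_j-X_j')$ for $j<k$, where
  $X_j,X_j'\ge0$ and
  \[
    \Psi_\alpha(G_j)\le4\alpha^2,\quad\tr X_j\le4\alpha d,\quad
    \rank X_j'\le d,\quad X_j'\le2G_j,\quad G_{j+1}\le2G_j .
  \]
  Then $\sum_{j<k}\abs{\Gamma_{G_{j+1}}-\Gamma_{G_j}}^2\le3\alpha^2$.
\end{lemma}

\begin{proof}
  For $X\ge0$ we have $\abs{\Gamma_X}\le\tr\Gamma_X=\tr X/n$. By
  \eqref{eq:conseq}, $\tr X_j'\le4\alpha d\sqrt D$, and both $\tr G_0$ and
  $\tr G_k$ lie in $[0,4\alpha D]$. Also $\sum_j\tr X_j\le12\alpha D$, so
  $\sum_j\tr X_j'\le16\alpha D$ by telescoping. The sum in the statement is
  thus at most
  \[
    \frac{8\alpha d\sqrt D}n\cdot\frac{28\alpha D}n
    =\frac{224\,\alpha^2d^3}{\sqrt D}\le3\alpha^2 .\qedhere
  \]
\end{proof}

\subsection{Choice of the weights}

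The weights will be determined by the nodes, in such a way that the upper
bound holds wherever the nodes are put. We write
$R_k=\sum_{i\le k}w_i\Pi_{x_i}$.

\begin{prop}\label{prop:upper}
  Let $\eta\in(0,1)$. There are continuous functions $\rho_k\ge0$ on $\Sd$,
  with $\rho_k$ depending only on $x_1,\dots,x_k$ and $\int\rho_k\le\eta$,
  such that the weights
  \begin{equation}\label{eq:weights}
    w_{k+1}=\frac1{\eta+\rho_k(x_{k+1})}
  \end{equation}
  give $R_k\le C_2/\eta$ for every choice of nodes and every $k\le3n$. Here
  $C_2$ is an absolute constant.
\end{prop}

\begin{proof}
  Put $\alpha=\eta/(2C_1+3)$, $\delta=1/(\alpha n)$ and
  $u_k=\alpha^{-1}+k\delta$. We show by induction that $R_k<u_k$ and that
  $G_k=(u_k-R_k)^{-1}$ satisfies $\Psi_\alpha(G_k)\le4\alpha^2$. This is
  enough, because $u_k\le4/\alpha$. At the start, $G_0=\alpha I$ and
  $\Psi_\alpha(G_0)=\alpha^2$.

  Write $G=G_k$ and put
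  \[
    G'=(u_{k+1}-R_k)^{-1},\qquad B=(\Gamma_G-\alpha)_+,\qquad
    Y=\frac{G'}D+\frac{T_B}n .
  \]
  Then $G'\le G$, and $X=G-G'=\delta GG'$ satisfies
  $\delta G'^2\le X\le\delta G^2$. In particular $\tr X\le4\alpha d$. Define
  \[
    \rho_k(x)=2\norm{L_{G'}(x)}+\frac{3\tr(G'YG'\Pi_x)}{\delta\tr(G'YG')} .
  \]
  By \eqref{eq:conseq} and \eqref{eq:frame},
  $\int\rho_k\le2C_1\alpha+3\alpha=\eta$.

  Let $x=x_{k+1}$ be any point, and let $w=w_{k+1}$. Since
  $w\norm{L_{G'}(x)}\le1/2$, we have $w\Pi_x\le\frac12G'^{-1}$. Thus
  $R_{k+1}<u_{k+1}$ and $G'\le G_{k+1}\le2G'$. By Woodbury's formula,
  \[
    X':=G_{k+1}-G'=G'U_x\bigl(w^{-1}-L_{G'}(x)\bigr)^{-1}U_x^*G'\le2wG'\Pi_xG' .
  \]
  We also have
  \[
    \tau(G_{k+1}^2)-\tau(G^2)=\tau\bigl((G_{k+1}+G')X'\bigr)-\tau\bigl((G+G')X\bigr)
    \le3\tau(G'X')-2\tau(G'X).
  \]
  Together with \eqref{eq:plus} and \eqref{eq:dual}, this gives
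  \[
    \Psi_\alpha(G_{k+1})-\Psi_\alpha(G_k)
    \le3\tr(YX')-2\tr(YX)+\abs{\Gamma_{G_{k+1}}-\Gamma_{G_k}}^2 .
  \]
  Because $w\rho_k(x)\le1$,
  \[
    3\tr(YX')\le6w\tr(G'YG'\Pi_x)\le2\delta\tr(G'YG')\le2\tr(YX).
  \]
  Only the quadratic term is left. The same is true for all earlier steps,
  and the hypotheses of Lemma~\ref{lem:quad} hold. Summing, we get
  $\Psi_\alpha(G_{k+1})\le\alpha^2+3\alpha^2$.
\end{proof}

\subsection{Choice of a node}

Fix a subspace $V\subset H$. If the compression to $V$ of a symmetric
operator $M$ is positive definite, we denote by $M_V^{-1}$ the inverse of
that compression, extended by zero on $V^\perp$.

\begin{lemma}\label{lem:gain}
  Let $G=M_V^{-1}$ and
  $G^x=\bigl(M+(\eta+\rho_k(x))^{-1}\Pi_x\bigr)_V^{-1}$. Then $G-G^x$ is
  positive semidefinite and has rank at most $d$. For every $Y\ge0$ and every
  orthogonal projection $F$ of $\RR^{d+1}$, there is $x\in\Sd$ with
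  \[
    \tr\bigl(Y(G-G^x)\bigr)\ge
    \frac{\tr(GYGT_F)}{n\bigl(2\eta+\int\norm{FL_GF}\bigr)} .
  \]
\end{lemma}

\begin{proof}
  The first assertion follows from Woodbury's formula. Since
  $\Pi_x\ge U_xFU_x^*$, the same formula gives
  \[
    G-G^x\ge GU_xF\bigl(\eta+\rho_k(x)+FL_G(x)F\bigr)^{-1}FU_x^*G
    \ge\frac{GU_xFU_x^*G}{\eta+\rho_k(x)+\norm{FL_G(x)F}} .
  \]
  Take the trace against $Y$. The maximum of a ratio of continuous functions,
  with positive denominator, is at least the ratio of their integrals.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:ball}}

The nodes are chosen in three stages. The first uses almost all of them,
and makes $R$ large on all but a small fraction of $V$. The second removes
any preferred directions from what is left. The third moves the bottom of
the spectrum above $1$.

Put $C_3=4+4C_1$. Given $\veps\in(0,1)$, we set
$\beta=\veps/(4+4C_3)$. We then choose $\theta\le\beta^2$ small in terms of
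$\beta$, then $\eta\le\theta$ small in terms of $\theta$, and finally $t_0$
large. None of these choices depends on $d$ or $V$. In the three lemmas
below $t\ge t_0$, and the weights are always given by \eqref{eq:weights}. The
total number of nodes will be at most $2n$, so
Proposition~\ref{prop:upper} applies throughout.

\begin{lemma}\label{lem:stage1}
  With at most $\dim V/d+3\theta n$ nodes, we can achieve
  \[
    \tau\bigl((I+R)_V^{-1}\bigr)\le\theta .
  \]
\end{lemma}

\begin{proof}
  Put $G_k=(I+R_k)_V^{-1}$, so that $0\le G_k\le I$. Suppose that
  $\tau(G_k)>\theta$. By Proposition~\ref{prop:good}, there is a point
  $x_{k+1}$ with $\rho_k(x_{k+1})\le\eta/c_\theta$ at which $L_{G_k}$ has at
  least $(1-\theta)d$ eigenvalues not less than $c_\theta$. Its weight is at
  least $c_\theta/(2\eta)$. Let $\det_V$ denote the determinant of the
  compression to $V$. Then
  \[
    \log\frac{\det_V(I+R_{k+1})}{\det_V(I+R_k)}
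    =\log\det\bigl(I+w_{k+1}L_{G_k}(x_{k+1})\bigr)
    \ge(1-\theta)d\,\log\Bigl(1+\frac{c_\theta^2}{2\eta}\Bigr).
  \]
  On the other hand, $\log\det_V(I+R_k)\le\dim V\,\log(1+C_2/\eta)$ for
  $k\le3n$. Choose $\eta$ so small that
  \[
    \log(1+C_2/\eta)\le(1+\theta)\log\bigl(1+c_\theta^2/(2\eta)\bigr).
  \]
  If $k\le3n$ steps have been made, it follows that
  \[
    k\le\frac{1+\theta}{1-\theta}\,\frac{\dim V}d\le\frac{\dim V}d+3\theta n<3n-1 .
  \]
  So the procedure stops within the stated number of steps.
\end{proof}

\begin{lemma}\label{lem:stage2}
  With at most $\beta n+1$ further nodes, we can achieve that
  $G=(I+R)_V^{-1}$ satisfies $\tau(G)\le\theta$ and $\norm{\Gamma_G}\le\beta$.
\end{lemma}

\begin{proof}
  Let $G_j$ be the operator $(I+R)_V^{-1}$ after $j$ further nodes. This
  sequence is decreasing, and $\tau(G_0)\le\theta$. If $d\theta\le\beta$, then
  $\norm{\Gamma_{G_0}}\le\tr\Gamma_{G_0}\le\beta$ and no node is needed. We may
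  therefore assume that $d>\beta/\theta\ge4$.

  Let $E$ be the spectral projection of $\Gamma_{G_0}$ for
  $(\sqrt\theta,\infty)$, and let $F=I-E$. Then $\rank E\le d\sqrt\theta$. By
  Lemma~\ref{lem:TE},
  \begin{equation}\label{eq:Esmall}
    \norm{\Gamma_{T_E}}\le\beta^2/16,
  \end{equation}
  provided that $\theta$ is small and $t_0$ is large in terms of $\beta$. For
  every $j$ we have $\norm{F\Gamma_{G_j}F}\le\sqrt\theta$ and
  $\tau(G_j^2)\le\theta$. Proposition~\ref{prop:iso} thus gives
  \begin{equation}\label{eq:den}
    2\eta+\int\norm{FL_{G_j}F}\le(4+C_0)\sqrt\theta .
  \end{equation}

  Put $q=\lceil\beta n\rceil$ and
  \[
    \gamma_j=1-\frac jq\Bigl(1-\frac\beta2\Bigr),\qquad
    B_j=(\Gamma_{G_j}-\gamma_j)_+,\qquad 0\le j\le q .
  \]
  Then $B_0=0$. We claim that, for $G=G_j$ and $B=B_j$,
  \begin{equation}\label{eq:claim}
    \tr(GT_BGT_F)\ge\frac{\beta^2}{16}\,n\tr B .
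  \end{equation}
  For $B\ne0$, consider the positive functional
  \[
    \varphi(X)=\frac{\tr(T_BX)}{n\tr B}.
  \]
  For symmetric $X$ it equals $\tr(\Gamma_XB)/\tr B$. Hence $\varphi(I)\le1$ and
  $\varphi(G)\ge\gamma_j\ge\beta/2$. By \eqref{eq:Esmall},
  $\varphi(T_E)\le\beta^2/16$. The operators $G$, $T_E$ and $T_F$ lie between
  $0$ and $I$, and $T_E+T_F=I$. The Cauchy--Schwarz inequality for $\varphi$
  gives
  \[
    \frac\beta2\le\varphi(T_EG)+\varphi(T_FG)
    \le\varphi(T_E)^{1/2}+\varphi(GT_FG)^{1/2}.
  \]
  So $\varphi(GT_FG)\ge\beta^2/16$, which is \eqref{eq:claim}.

  Choose the next node by Lemma~\ref{lem:gain}, with $Y=T_{B_j}/n$. By
  \eqref{eq:den} and \eqref{eq:claim}, if $\theta$ is small enough,
  \[
    \tr\bigl(B_j(\Gamma_{G_j}-\Gamma_{G_{j+1}})\bigr)
    \ge\frac{\beta^2\tr B_j}{16(4+C_0)\sqrt\theta\,n}
    \ge\frac{\tr B_j}{\beta n}\ge(\gamma_j-\gamma_{j+1})\tr B_j .
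  \]
  Put $\Delta_j=\Gamma_{G_{j+1}}-\Gamma_{G_j}+(\gamma_j-\gamma_{j+1})I$. We have
  just shown that $\tr(B_j\Delta_j)\le0$. Since $G_j-G_{j+1}$ has rank at most
  $d$ and norm at most $1$,
  \[
    \abs{\Delta_j}\le\frac dn+\frac{\sqrt{d+1}}q\le\frac{2d}{\beta n}.
  \]
  Now \eqref{eq:plus} gives $\abs{B_q}^2\le4qd^2/(\beta n)^2$. By
  \eqref{eq:large}, this is at most $\beta^2/4$ when $t_0$ is large. Therefore
  $\norm{\Gamma_{G_q}}\le\gamma_q+\abs{B_q}\le\beta$.
\end{proof}

\begin{lemma}\label{lem:stage3}
  With at most $2C_3\beta n+1$ further nodes, we can achieve
  $\langle f,Rf\rangle\ge\langle f,f\rangle$ for all $f\in V$.
\end{lemma}

\begin{proof}
  Put $\delta=1/(C_3\beta n)$ and $\ell_j=-1+j\delta$. Let $R^{(j)}$ be the
  operator $R$ after $j$ further nodes. We show by induction, for
  $j\le\lceil2/\delta\rceil$, that $R^{(j)}-\ell_j$ is positive definite on $V$
  and that
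  \[
    G_j=(R^{(j)}-\ell_j)_V^{-1}\quad\text{satisfies}\quad
    \Psi_\beta(G_j)\le4\beta^2 .
  \]
  The last of these steps has $\ell_j\ge1$, so this proves the lemma. By
  Lemma~\ref{lem:stage2}, $\Psi_\beta(G_0)\le\theta\le\beta^2$.

  Write $G=G_j$. By \eqref{eq:conseq},
  $\delta\norm G\le2\sqrt D/(C_3n)\le1/2$. Hence
  $G'=(R^{(j)}-\ell_{j+1})_V^{-1}$ is defined, and $G\le G'\le2G$. The
  difference $X=G'-G=\delta GG'$ satisfies $0\le X\le\delta G'^2$, so
  $\tr X\le16\beta d/C_3\le4\beta d$. Moreover,
  \[
    2\eta+\int\norm{L_{G'}}\le2\beta+2C_1\beta=\frac1{2\delta n}.
  \]
  Put $B=(\Gamma_G-\beta)_+$ and $Y=G'/D+2T_B/n$. Choose the next node by
  Lemma~\ref{lem:gain}, applied to $G'$ with $F=I$. Then $X'=G'-G_{j+1}$
  satisfies
  \begin{equation}\label{eq:beat}
    \tr(YX')\ge2\delta\tr(G'YG')\ge2\tr(YX).
  \end{equation}
  On the other hand,
  \[
    \tau(G_{j+1}^2)-\tau(G^2)=\tau\bigl((G'+G)X\bigr)-\tau\bigl((G'+G_{j+1})X'\bigr)
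    \le2\tau(G'X)-\tau(G'X').
  \]
  With \eqref{eq:plus} and \eqref{eq:dual}, we obtain
  \[
    \Psi_\beta(G_{j+1})-\Psi_\beta(G_j)
    \le2\tr(YX)-\tr(YX')+\abs{\Gamma_{G_{j+1}}-\Gamma_{G_j}}^2 .
  \]
  By \eqref{eq:beat}, only the quadratic term is left. Both $X'$ and $G_{j+1}$
  are at most $G'\le2G$, so Lemma~\ref{lem:quad} applies. Summing over the
  steps gives $\Psi_\beta(G_{j+1})\le\beta^2+3\beta^2$.
\end{proof}

The three lemmas hold for an arbitrary subspace. They yield the following
more general statement, from which both theorems will be deduced.

\begin{thmmain}
  For every $\veps\in(0,1)$ there are $t_0$ and $c>0$, depending only on
  $\veps$, with the following property. Let $d\ge2$ and $t\ge t_0$, and let $V$
  be any subspace of $H$. Then there are distinct points
  $x_1,\dots,x_N\in\Sd$ and weights $0<w_i\le1$ such that
  \[
    N\le\frac{\dim V+\veps D}d
  \]
  and
  \[
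    c\int\abs{\nabla f}^2\le\frac dD\sum_{i=1}^Nw_i\abs{\nabla f(x_i)}^2
    \le C\int\abs{\nabla f}^2\qquad\text{for all }f\in V,
  \]
  with an absolute constant $C$.
\end{thmmain}

\begin{proof}
  Apply Lemmas~\ref{lem:stage1}, \ref{lem:stage2} and \ref{lem:stage3} in turn.
  Since $3\theta\le\beta$, the number of nodes is at most
  \[
    \frac{\dim V}d+(2+2C_3)\beta n+2=\frac{\dim V}d+\frac{\veps n}2+2
    \le\frac{\dim V}d+\veps n\le2n,
  \]
  once $t_0$ is so large that $n\ge4/\veps$. On $V$, the quadratic form of $R$
  lies between $1$ and $C_2/\eta$ times $\langle f,f\rangle$, by
  Lemma~\ref{lem:stage3} and Proposition~\ref{prop:upper}. By
  \eqref{eq:weights}, all weights are at most $1/\eta$. Multiply them by $\eta$
  and use \eqref{eq:R}. This gives the inequalities with $c=\eta$ and $C=C_2$. A
  small perturbation makes the nodes distinct, at the cost of a factor $2$ in
  each constant.
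\end{proof}

Theorem~\ref{thm:main} is the case $V=H$, in which necessarily
$n\le N\le2n$.

For Theorem~\ref{thm:ball}, let $\pi:\Sd\to\RR^d$ drop the last coordinate.
It carries $\sigma$ to $\nu$, and
$\abs{\nabla(p\circ\pi)}^2=\mathcal E(p)\circ\pi$. Let $V$ consist of the
functions $p\circ\pi$ of mean zero with $\deg p\le t$. Then
$\dim V=\binom{d+t}d-1$, and
\[
  D=\binom{d+t}d+\binom{d+t-1}d-1\le3\dim V .
\]
Apply Theorem~$1'$ with $\veps/3$ in place of $\veps$, and put $z_i=\pi(x_i)$.
Then $N\le(1+\veps)\dim V/d$. Also $n/3\le N\le2n$, so the factor $d/D$ may be
replaced by $1/N$. This proves Theorem~\ref{thm:ball}.

\end{document}
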